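\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Ann}{Ann}
\renewcommand{\l}{\lambda}
\renewcommand{\d}{\delta}
\newcommand{\B}{\mathscr{B}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Wh}{\widehat{\mathscr{W}}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\rem}{\medskip\noindent\textbf{Remark:} }

\begin{document}

\title[Freeness without admissibility]{A cyclotomic BMW algebra which is free without admissibility conditions}
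\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cyclotomic BMW algebra $\B_n^k$ is free of the expected rank only when its parameters are admissible. We replace the relations responsible for this by a commutation relation. The resulting algebra maps onto each $\B_n^k$, and we prove that it is free of rank
\[k^nn!+\big((2n-1)!!-n!\big)\textstyle\sum_{d=1}^k\binom kd d^{\,n+1}\]
for all parameters with $q-q^{-1}$ invertible. We also determine exactly when the commutation relation is redundant, and exactly when the algebra defined without it is a finitely generated module.
\end{abstract}
\maketitle

\section{Introduction}

The algebras of Birman and Wenzl \cite{BW} and Murakami \cite{M} are the quotients of braid group algebras which underlie the Kauffman polynomial. Their type $B$ versions $\B_n^k$, due to H\"aring-Oldenburg \cite{HO}, have an extra generator $Y$. It satisfies the type $B$ braid relations, an equation $f(Y)=0$ of degree $k$, and the relations
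\begin{equation}\label{scalar}
YX_1Ye_1=\l^{-1}e_1,\qquad e_1Y^me_1=A_me_1.
\end{equation}

Unless the parameters satisfy $k$ ``admissibility'' equations, the relations (\ref{scalar}) make the algebra collapse. Wilcox and Yu \cite{WY1} found these equations and proved that they hold if and only if $\B_2^k$ is free of rank $3k^2$, provided $\d=q-q^{-1}$ is not a zero divisor. In \cite{WY2} they obtained freeness of rank $k^n(2n-1)!!$ for all $n$ over every admissible ring. Versions of this result are due to Goodman and Hauschild Mosley \cite{GH} and to Rui, Si and Xu \cite{RS,RX}. For inadmissible parameters over a field, Goodman \cite{G} showed that the ideal generated by $e_1$ is zero or comes from an admissible algebra of smaller degree. Savage and Webster \cite{SW} analysed cyclotomic Kauffman categories in the same spirit. In all of this work the size of the algebra jumps as the parameters vary.

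Here we prove a basis theorem with no admissibility condition. We discard (\ref{scalar}) and keep only its consequence
\begin{equation}\label{comm}
e_1Y^ae_1Y^be_1=e_1Y^be_1Y^ae_1\qquad(a,b\ge0).
\end{equation}
The resulting algebra $\U_n^k$ depends only on $\d$, $\l$ and $f$. We show in Theorem \ref{main} that, over every commutative ring in which $\d$ is a unit, it is free of rank
\begin{equation}\label{rank}
k^nn!+\big((2n-1)!!-n!\big)\sum_{d=1}^k\binom kd d^{\,n+1}.
\end{equation}
When $f$ splits the basis is explicit. It has one layer for each nonempty set of roots of $f$, and the top layer specialises to a basis of the ideal generated by $e_1$ in an admissible $\B_n^k$. Thus the admissible algebras of all degrees $d\le k$ are quotients of a single flat family. The theorem also gives a basis of the ideal generated by $e_1$ when the scalars in (\ref{scalar}) are indeterminates (Corollary \ref{generic}).

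One would like to discard (\ref{comm}) as well. Theorem \ref{sharp} says exactly how far this is possible. For $n\ge3$ and generic ground ring, (\ref{comm}) is redundant if and only if $k\le4$, and the algebra $\W_n^k$ defined without it is a finitely generated module if and only if $k\le6$. We do not decide whether $\W_n^k$ is free when $n\ge3$ and $k\ge5$.

Some ingredients have precedents. The scalars in (\ref{scalar}) are treated as central variables in \cite{IO}, and (\ref{comm}) mirrors the commutativity of the characteristic subalgebra of a quantum matrix algebra \cite{OP}. The algebra $\W_2^k$ is the Hecke algebra of the Shephard group $k[4]3$ in the sense of \cite{BMR}. In particular the case $n=2$, $k\le3$ of Theorem \ref{main} and the case $n=2$ of Theorem \ref{sharp}(b) are known; compare \cite{ER}. We use the freeness theorem of \cite{WY2} as an input.

Section 2 contains the definitions. In Section 3 we construct an affine version of the module $V$ of \cite{WY1} and prove the key Lemma \ref{key}, which produces the layers. Section 4 gives spanning sets for certain left ideals. The basis theorem is proved in Section 5, and Section 6 treats the relation (\ref{comm}).

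\section{The algebras $\U_n^k$}

Let $R$ be a commutative ring with units $q$ and $\l$ such that $\d=q-q^{-1}$ is a unit. Define $A_0\in R$ by $\l-\l^{-1}=\d(1-A_0)$. Fix $n\ge2$ and a monic $f\in R[u]$ of degree $k\ge1$ with invertible constant term. Write $[m]=\{1,\dots,m\}$.

\begin{defn}
Let $\Wh_n$ be the $R$-algebra generated by $Y^{\pm1}$ and $X_1^{\pm1},\dots,X_{n-1}^{\pm1}$ subject to the following relations, in which $e_i=1-\d^{-1}(X_i-X_i^{-1})$:
\begin{gather*}
X_1YX_1Y=YX_1YX_1,\qquad YX_i=X_iY\quad(i>1),\\
X_ie_i=\l e_i,\qquad X_iX_j=X_jX_i\quad(|i-j|>1),
\end{gather*}
and, for $|i-j|=1$,
\begin{gather*}
X_iX_jX_i=X_jX_iX_j,\qquad X_iX_je_i=e_je_i=e_jX_iX_j,\\
e_iX_je_i=\l^{-1}e_i,\qquad e_ie_je_i=e_i.
\end{gather*}
Let $\W_n^k$ be its quotient by $f(Y)=0$, and let $\U_n^k$ be the quotient of $\W_n^k$ by (\ref{comm}).
\end{defn}

Each of these algebras has an anti-involution $^*$ fixing the generators. Each $X_i$ satisfies $X_i^2=1+\d X_i-\d\l e_i$, and hence a cubic equation with roots $\l,q,-q^{-1}$. We abbreviate $X=X_1$ and $e=e_1$. The elements $Y_1=Y$, $Y_{i+1}=X_iY_iX_i$ commute pairwise, and $Z=Y_1Y_2$ is central in $\Wh_2$.

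\begin{defn}
Let $\Omega=R[z^{\pm1},A_1,A_2,\dots]$, where $z,A_1,A_2,\dots$ are indeterminates. Let $T$ be a commutative $\Omega$-algebra and let $g\in T[u]$ be monic with invertible constant term. Define $\B_n(T,g)$ to be the quotient of $T\otimes_R\Wh_n$ by
\[g(Y)=0,\qquad Ze=ze,\qquad eY^me=A_me\quad(m\ge1).\]
\end{defn}

When $z=1$ the last two relations are (\ref{scalar}). If $z=t^2$, rescaling $Y$ by $t$ reduces to this case.

Let $\mathcal H_m^d$ be the set of the $d^mm!$ elements $Y_1^{b_1}\cdots Y_m^{b_m}X_w$, where $0\le b_i<d$ and $X_w$ is the positive lift of a permutation $w$ of $[m]$. If $g$ splits and has degree $d$, the quotient of $\Wh_m$ by $g(Y)$ and the $e_i$ is the Ariki-Koike algebra, which has basis $\mathcal H_m^d$ by \cite{AK}. The $e_i$ are conjugate, so they all generate the same ideal.

\rem Some hypothesis on $\d$ is unavoidable. Let $q=\l=1$, with $e$ as an extra generator. Then $\C[u]/(u^2-1)$ is a module on two strings with $X=1$, $Y=u$, $e(1)=A_0$ and $e(u)=t$, for every $t\in\C$. Here (\ref{comm}) holds and $eY$ has eigenvalue $t$, so the analogue of $\U_2^2$ is infinite dimensional.

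\medskip
Let $\partial:\Wh_{n-2}\to\Wh_n$ be the homomorphism $Y\mapsto Y_3$, $X_i\mapsto X_{i+2}$. (An algebra on no strings is the ground ring.) Its image commutes with $X$ and $Y$. We write $\cP_s$ for the image of $\partial^s$ in any of our algebras, and $\cP=\cP_1$. For $n\ge4$ put $\sigma=X_2X_1X_3X_2$, so that $X_1\sigma^{\pm1}=\sigma^{\pm1}X_3$.

Iterating $XY=Y_2(X-\d+\d e)$ gives
\begin{equation}\label{XY}
XY^a=Y_2^aX-\d\sum_{r=1}^aY_2^r(1-e)Y^{a-r}\qquad(a\ge0).
\end{equation}
For $n\ge3$ the defining relations give
\begin{equation}\label{three}
\begin{gathered}
X_1X_2e_1=e_2e_1=X_1^{-1}X_2^{-1}e_1,\qquad e_1X_2^{\pm1}=e_1e_2X_1^{\mp1},\\
YX_1X_2=X_1^{-1}X_2^{-1}Y_3,
\end{gathered}
\end{equation}
and therefore
\begin{equation}\label{slide}
e_2Y^ae_1=Y^ae_2e_1=e_2e_1Y_3^a,\qquad e_1e_2Y^ae_1=e_1Y_3^a.
\end{equation}

\begin{lemma}\label{shift}
The map $x\mapsto e_1\partial(x)$ induces linear maps $\B_{n-2}(T,g)\to\B_n(T,g)$ and $\U_{n-2}^k\to\W_n^k$.
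\end{lemma}

\begin{proof}
As $e_1$ commutes with $\cP$, it suffices to check that the map kills the additional defining relations. By (\ref{slide}), $e_1g(Y_3)=e_1e_2g(Y)e_1$, and likewise for $f$. Now let $n\ge4$ and $t=\sigma e_1=e_3e_2e_1$. We have $wt=t\,\partial(w)$ for $w=X,Y$, and hence for all $w\in\Wh_2$. For $w\in e\Wh_2\cap\Wh_2e$ this reads
\[we_3=e_1\partial(w),\]
which proves the first claim. With $w_a=eY^ae$ it also gives
\[eY^aeY^be\,e_3=w_a\partial(w_b)=\partial(w_b)w_a=eY^beY^ae\,e_3,\]
and the second claim follows.
\end{proof}

\rem The last display shows that, over a field, (\ref{comm}) holds in every representation on a tensor space $M\otimes U^{\otimes n}$ built from an $R$-matrix of BMW type on $U\otimes U$ and a solution of the reflection equation on $M\otimes U$.

\section{Construction of $\Vh$}

Let $\Vh=\Omega[u^{\pm1}]$ and $\bar u=zu^{-1}$. Guided by (\ref{XY}), put
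\[x_m=\l\bar u^m+\d\sum_{r=1}^m\bar u^r(A_{m-r}-u^{m-r})\qquad(m\ge0).\]
For $m\ge1$, $x_m-\l^{-1}\bar u^m$ involves only powers $u^j$ with $|j|<m$. So the $u^m$ with $m\ge0$ and the $x_m$ with $m\ge1$ form an $\Omega$-basis of $\Vh$. Define $\omega:\Vh\to\Omega\subset\Vh$ by $\omega(u^m)=A_m$ and $\omega(x_m)=\l A_m$. There is a unique $\Omega$-linear map $\sX:\Vh\to\Vh$ with
\begin{equation}\label{rec}
\sX(1)=\l,\qquad \sX(uh)=\bar u\,\sW(h),\quad\text{where }\sW=\sX-\d+\d\omega.
\end{equation}
It satisfies $\sX(u^m)=x_m$ for $m\ge0$.

Call a vector $v$ in an $\Omega\otimes\Wh_2$-module a \emph{cup vector} if $Xv=\l v$, $Zv=zv$ and $eY^mv=A_mv$ for all $m\ge0$.

\begin{lemma}[cf. Lemma 3.4 of \cite{WY1}]\label{V}
There is a $\Wh_2$-module structure on $\Vh$ in which $Y,X,e$ act as $u,\sX,\omega$. For every cup vector $v$, the map $h\mapsto h(Y)v$ is a module homomorphism.
\end{lemma}

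\begin{proof}
Let $\eta=\omega\sX-\l\omega$, so that $\sW\sX-\sX\sW=\d\eta$. Two applications of (\ref{rec}) give
\[\sW\sX(uh)=u\,\sX\sW(h)=u\big(\sW\sX(h)-\d\eta(h)\big).\]
Now $\sW\sX(1)=1$, and $\eta(u^m)=0$ for $m\ge0$. So $\sW\sX$ fixes these $u^m$; that is, $\sX(x_m)=u^m+\d x_m-\d\l A_m$. Hence
\[\eta(x_m)=A_m(1+\d\l-\d\l A_0-\l^2)=0,\]
and $\eta=0$. Thus $\sW\sX=\sX\sW$ commutes with $u$, and so is the identity. Since $u\sX u=z\sW$, we get $u\sX u\sX=z=\sX u\sX u$. This proves the first claim.

The map $h\mapsto h(Y)v$ commutes with $Y$. It commutes with $e$ and $X$ on each $u^m$ with $m\ge0$, by (\ref{XY}). It then does so on each $x_m$, because $eX=\l e$ and $X^2=1+\d X-\d\l e$.
\end{proof}

Let $g=\sum g_au^a\in R[u]$ be monic of degree $d\ge1$, with $g_0$ a unit. Let $\mathfrak q_g\subset\Omega$ be the ideal generated by the elements $\omega(u^mg)$ for $m\ge0$, together with the coordinates of $\sX g$ in the basis $1,u^{-1},\dots,u^{1-d}$ of $\Vh/(g)$. Put
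\[\pi_g(z)=\begin{cases}z^d-\l^2g_0^2&\text{if $d$ is odd},\\
(z^{d/2}+q\l g_0)(z^{d/2}-q^{-1}\l g_0)&\text{if $d$ is even}.\end{cases}\]

\begin{lemma}\label{adm}
$\Omega/\mathfrak q_g\cong R[z]/(\pi_g)$. In particular it has $R$-basis $1,z,\dots,z^{d-1}$.
\end{lemma}

\begin{proof}
We follow the calculation in \cite[Section 3]{WY1}. In $\sX g=\sum g_ax_a$, replace $\sum_{a\ge t}g_au^{a-2t}$ by $-\sum_{a<t}g_au^{a-2t}$ whenever $2t<d$. Modulo $g$ we obtain
\begin{equation}\label{Xg}
\begin{split}
\sX g\equiv{}&\l g_0-\frac{z^d}{\l g_0}\sum_{r=1}^dg_ru^{r-d}
+\sum_{l=1}^{d-1}\bar u^l\Big(\l g_l+\d\sum_{a\ge l}g_aA_{a-l}\Big)\\
&+\d\sum_{0\le a<t<d/2}g_az^tu^{a-2t}-\d\sum_{d/2\le t<d}\ \sum_{a\ge t}g_az^tu^{a-2t}.
\end{split}
\end{equation}
All exponents of $u$ lie in $(-d,0]$. The constant term is $-\pi_g(z)/(\l g_0)$. For $1\le l<d$, the coefficient of $u^{-l}$ is $\d z^lA_{d-l}$ plus an element of $R[z^{\pm1},A_1,\dots,A_{d-l-1}]$. So these coefficients eliminate $A_1,\dots,A_{d-1}$ in turn. The elements $\omega(u^mg)$ eliminate the remaining $A_m$.
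\end{proof}

For $z=1$, the coefficients in (\ref{Xg}) are the negatives of the elements $\beta,h_1,\dots,h_{d-1}$ whose vanishing defines admissibility in \cite{WY1}. Their vanishing is preserved when $Y$ is rescaled. So \cite[Corollary 8.2]{WY2} gives the following.

\begin{thm}[Wilcox and Yu]\label{WY}
If an algebraically closed field $K$ is an $\Omega/\mathfrak q_g$-algebra, then $\dim_K\B_n(K,g)=d^n(2n-1)!!$.
\end{thm}

For the rest of this section suppose that $f=\prod_{i=1}^k(u-u_i)$ with $u_i\in R$. The $u_i$ need not be distinct. For $S\subseteq[k]$ put $f_S=\prod_{i\in S}(u-u_i)$, and write $\mathfrak q_S,\pi_S$ for $\mathfrak q_{f_S},\pi_{f_S}$. Given $S$, define
\[p^{(i)}=f_{S\cap[i]},\qquad g^{(i)}=p^{(i)}\prod_{j>i}(u-u_j)\qquad(0\le i\le k).\]
For $1\le i\le k$, write $\sX g^{(i-1)}=p^{(i-1)}Q+Q'$ with $Q\in\Vh$ and $Q'\in\Omega[u]$ of degree less than $\deg p^{(i-1)}$. Put
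\[c_{S,i}=Q(u_i)\in\Omega,\qquad c_S=\prod_{i\notin S}c_{S,i}.\]
Note that $c_{S,i}$ depends only on $i$ and $S\cap[i-1]$.

Order the subsets of $[k]$ by declaring $S\prec S'$ if the least element of their symmetric difference lies in $S$. The first subset is $[k]$, with $c_{[k]}=1$, and the last is $\emptyset$. Let $\mathfrak a_S\subseteq\Omega$ be the ideal generated by the $c_{S'}$ with $S\prec S'$.

\begin{lemma}\label{key}
Let $v$ be a cup vector with $f(Y)v=0$ and $\mathfrak a_Sv=0$. Then $f_S(Y)c_Sv=0$. If $S\ne\emptyset$, then also $\mathfrak q_Sc_Sv=0$.
\end{lemma}

\begin{proof}
Let $v_i=\big(\prod_{j\le i,\,j\notin S}c_{S,j}\big)v$, which is a cup vector, and let $T_i=\Omega/\Ann(v_i)$. We prove by induction on $i$ that
\[g^{(i)}(Y)v_i=0,\qquad p^{(i)}\text{ divides }\sX g^{(i)}\text{ in }T_i[u^{\pm1}].\]
This is clear for $i=0$. Assume it for $i-1$, and write $g=g^{(i-1)}$, $p=p^{(i-1)}$ and $c=c_{S,i}$. Over $T_{i-1}$ we have $\sX g=pQ$ with $Q(u_i)=c$.

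Suppose $i\in S$. Then $v_i=v_{i-1}$ and $g^{(i)}=g$. The set $S'=(S\cap[i-1])\cup\{i+1,\dots,k\}$ satisfies $S\prec S'$, so $cv_i=c_{S'}v=0$. Thus $c=0$ in $T_i$, and $p^{(i)}=p\,(u-u_i)$ divides $\sX g$.

Suppose $i\notin S$. Then $v_i=cv_{i-1}$, $p^{(i)}=p$ and $g=(u-u_i)g^{(i)}$. Let $\mathfrak b$ be the ideal $(g,\sX g)\subseteq(p)$ of $T_{i-1}[u^{\pm1}]$. By Lemma \ref{V}, $\mathfrak b$ annihilates $v_{i-1}$, and applying $e$ shows that $\omega(\mathfrak b)=0$ in $T_{i-1}$. So for $h\in\mathfrak b$, (\ref{rec}) gives $\sX(uh)\equiv\bar u\,\sX(h)$ modulo $\mathfrak b$. As $\sX g$ and $\sX^2g=g+\d\sX g$ lie in $\mathfrak b$, it follows that $\sX\mathfrak b\subseteq\mathfrak b$. Now
\[cg^{(i)}\equiv Qg^{(i)}=(g^{(i)}/p)\,\sX g\pmod g,\]
so $cg^{(i)}\in\mathfrak b$. Hence $g^{(i)}(Y)v_i=0$, and $c\,\sX g^{(i)}\in\mathfrak b\subseteq(p)$. Thus $c$ kills the remainder of $\sX g^{(i)}$ modulo $p$ over $T_{i-1}$, which means that this remainder vanishes over $T_i$.

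This completes the induction. For $i=k$ we have $v_k=c_Sv$ and $p^{(k)}=g^{(k)}=f_S$. Finally $\omega(u^mf_S)v_k=eY^mf_S(Y)v_k=0$.
\end{proof}

\section{Spanning sets of left ideals}

The arguments of this section are variants of those in \cite[Section 3]{WY2}. Lemma \ref{left} uses neither (\ref{scalar}) nor (\ref{comm}).

For $F=\{d_1<\dots<d_r\}\subseteq[n]$, let
\[X_F=(X_{d_1-1}\cdots X_1)(X_{d_2-1}\cdots X_2)\cdots(X_{d_r-1}\cdots X_r),\]
the positive lift of the shuffle taking $[r]$ to $F$. Each of the following identities compares two reduced expressions of one permutation.
\begin{itemize}
\item[(i)] If $l$ and $l+1$ both lie in $F$, or both lie outside $F$, then $X_lX_F=X_FX_{l'}$, with $l'<r$ or $l'>r$ respectively.
\item[(ii)] Let $D\subseteq F$ have two elements. Let $D'\subseteq[r]$ be the position of $D$ in $F$, and $F'\subseteq[n-2]$ the position of $F\setminus D$ in $[n]\setminus D$. Then $X_FX_{D'}=X_D\,\partial(X_{F'})$.
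\end{itemize}
From now on $D$ denotes a two-element subset of $[n]$. Let $\cZ$ be the span of the elements $Z^reY^{m_1}e\cdots Y^{m_p}e$ with $r\in\Z$ and $p,m_i\ge0$. Let $\cV=\sum_{a\ge0}Y^a\cZ\cP$.

\begin{lemma}\label{left}
In $\W=\W_n^k$ we have $\W e=\sum_DX_D\cV$ and $e\W e\subseteq\cZ\cP$.
\end{lemma}

\begin{proof}
The space $\cV$ is stable under $Y^{\pm1}$, $Z^{\pm1}$ and $\cP$, and $e\cV\subseteq\cZ\cP$. By (\ref{XY}) it is stable under $X$. This settles $n=2$.

Let $n\ge3$ and $\tau=e_1e_2$. By (\ref{slide}),
\begin{equation}\label{tau}
\tau Y^aw=Y_3^aw\qquad(w\in\cZ\cP),
\end{equation}
so $\tau\cV=\cZ\cP$. By (\ref{three}), for $v\in\cV$,
\begin{equation}\label{action}
\begin{aligned}
X_2\cdot X_2v&=v+\d X_2v-\d\l X_1X_2\tau v,\\
X_1\cdot X_1X_2v&=X_2v+\d X_1X_2v-\d\l\,\tau X^{-1}v,\\
X_2\cdot X_1X_2v&=X_1X_2Xv.
\end{aligned}
\end{equation}
Thus $\cV_3=\cV+X_2\cV+X_1X_2\cV$ is stable under $X_1$ and $X_2$. By (ii), $X_F\cV_3=\sum_{D\subset F}X_D\cV$ whenever $|F|=3$.

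It follows that $\sum_DX_D\cV$ is stable under each $X_l$. Indeed, if $D$ contains exactly one of $l,l+1$, apply (i) with $F=D\cup\{l,l+1\}$, and otherwise apply it with $F=D$. If $1\in D$ then $X_D$ commutes with $Y$. Otherwise $X_D=cX_1X_2$, where $c$ is a word in $X_2,\dots,X_{n-1}$, and $YX_D=cX_1^{-1}X_2^{-1}Y_3$. So $\sum_DX_D\cV$ is a left ideal, which proves the first claim.

For $D\ne\{1,2\}$, the element $X_D$ lies in $\cP X_2$, $\cP X_1X_2$ or $\cP\sigma$. As $eX_2=\tau X^{-1}$ and $e\sigma=\tau e_3$, we get $eX_D\cV\subseteq\cP\tau\cV=\cZ\cP$.
\end{proof}

The next lemma is in the spirit of the reduction of degree in \cite{G}. Its proof does not use the invertibility of $Y$.

\begin{lemma}\label{kill}
Let $N$ be a $\Wh_n$-module with $N=\sum_{D}\sum_{a\ge0}X_DY^aeN$. If a polynomial $g$ satisfies $g(Y)eN=0$, then $g(Y)N=0$.
\end{lemma}

\begin{proof}
The kernel of $g(Y)$ contains $eN$ and is stable under $Y$, $Y_2$ and $X_2,\dots,X_{n-1}$. For $v\in eN$ it contains $X_1X_2v=e_2v$. By (\ref{XY}) it then contains $X_1Y^aX_2v=X_1X_2Y^av$. So it contains every $X_DY^av$.
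\end{proof}

For $1\le s\le n/2$ put $E_s'=e_3e_5\cdots e_{2s-1}$ and $E_s=e_1E_s'$. A \emph{chain} is a product
\[\alpha=\alpha_1\,\partial(\alpha_2)\cdots\partial^{s-1}(\alpha_s),\qquad \alpha_r=X_{D_r}Y^{a_r},\]
where $D_r\subseteq[n-2r+2]$ has two elements and $0\le a_r<d$. Let $\mathcal D_{n,s}^d$ be the set of chains with $\min D_1\le\dots\le\min D_s$. Such sequences $(D_r)$ correspond to sets of $s$ disjoint pairs in $[n]$, removed in order of their smaller elements. Counting Brauer diagrams with $s$ cups therefore gives
\begin{equation}\label{count}
\sum_{s\ge1}|\mathcal D_{n,s}^d|^2\,|\mathcal H_{n-2s}^d|=d^n\big((2n-1)!!-n!\big).
\end{equation}

\begin{lemma}\label{chains}
Let $\B_n=\B_n(T,g)$ with $\deg g=d$. Then
\[\B_nE_s=\sum_{\alpha\in\mathcal D_{n,s}^d}T\alpha\cP_sE_s.\]
\end{lemma}

\begin{proof}
In $\B_n$ we have $\cZ\subseteq Te$. By Lemmas \ref{left} and \ref{shift} and induction on $s$, the assertion holds if $\alpha$ runs over all chains. It remains to reorder them. Let $M_0$ be the $T$-span of the elements $Y^aY_3^bE_2$ with $0\le a,b<d$.

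\medskip\noindent\textbf{Claim:} $\B_4E_2$ equals $M:=M_0+X_2M_0+X_3X_2M_0$.\medskip

By the same two lemmas, $M_0$ is stable under $Y,X_1,Y_3,X_3$ and contains $e_1\B_4E_2$. Clearly $M$ is stable under $Y$. By (\ref{slide}),
\[e_2Y^aY_3^bE_2=X_3X_2Y^{a+b}E_2,\qquad e_3e_2Y^aY_3^bE_2=Y^{a+b}E_2.\]
So $e_2M_0\subseteq M$ and $e_3X_2M_0=e_3e_2X_3^{-1}M_0\subseteq M_0$. Together with the braid relation, this shows that $M$ is stable under $X_2$ and $X_3$. It is stable under $Y_2$ because $Y_2X_2=X_2^{-1}Y_3$. For $w=Y_3^bE_2$, equation (\ref{XY}) now gives
\[X_1X_2Y^aw=Y_2^ae_2w-\d\sum_{r=1}^aY_2^r(1-e_1)Y^{a-r}X_2w\in M.\]
Thus $M$ is stable under $X_1$, and the claim follows.

Suppose a chain has $\min D_1>\min D_2$. By (ii), $X_{D_1}\partial(X_{D_2})=X_FX_{D'}$, where $|F|=4$ and $\min F=\min D_2$. By the claim, $\alpha_1\partial(\alpha_2)E_2$ is a combination of elements $X_FX_{\{1,j\}}Y^aY_3^bE_2$ with $j\le4$. By (ii) again, each of these is a chain times $E_2$, and its first set has minimum $\min D_2$. By Lemma \ref{shift} the same rewriting applies to any two adjacent factors of a chain. It lowers $(\min D_1,\dots,\min D_s)$ lexicographically, so the process terminates.
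\end{proof}

\section{A basis of $\U_n^k$}

Write $\U=\U_n^k$. On the left ideal $\U e$, let $A_m$ act by right multiplication by $Y^me$, and let $z$ act by right multiplication by $Z$. By (\ref{comm}) these operators commute, so $\U e$ is an $\Omega$-module. The action commutes with left multiplication by $\U$ and right multiplication by $\cP$. Write $\la\zeta$ for the result of applying $\zeta\in\Omega$ to $e$. Thus
\[\la{z^rA_{m_1}\cdots A_{m_p}}=Z^reY^{m_1}e\cdots Y^{m_p}e.\]
We have $\cZ=\la\Omega$, and $\la\zeta^*=\la\zeta$ by (\ref{comm}).

\begin{lemma}\label{module}
These actions make $\U e$ a left $\B_n(\Omega,f)$-module, in which $e$ is a cup vector.
\end{lemma}

\begin{proof}
On $\cZ\cP$, left multiplication by $eY^m$ and by $Z$ agrees with the action of $A_m$ and of $z$, by (\ref{comm}). This space contains $e$, and it contains $e\U e$ by Lemma \ref{left}.
\end{proof}

\begin{thm}[cf. Theorem 4.3 of \cite{WY1}]\label{main}
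For all $R$, $q$, $\l$ and $f$ as in Section 2, the algebra $\U_n^k$ is a free $R$-module of rank \textup{(\ref{rank})}. If $f=\prod_i(u-u_i)$, a basis consists of $\mathcal H_n^k$ and the elements
\begin{equation}\label{basis}
\alpha\,\la{c_Sz^r}\,E_s'\,\partial^s(h)\,\beta^*.
\end{equation}
Here $S\subseteq[k]$ has $d\ge1$ elements, $0\le r<d$, $1\le s\le n/2$, $\alpha,\beta\in\mathcal D_{n,s}^d$ and $h\in\mathcal H_{n-2s}^d$.
\end{thm}

\begin{proof}
Suppose first that $f$ splits. By (\ref{count}), the number of elements listed is (\ref{rank}).

\medskip\noindent\emph{Spanning.} The set $\mathcal H_n^k$ is a basis of $\U/\U e\U$. Put
\[I_S'=\U\la{\mathfrak a_S}\U,\qquad I_S=I_S'+\U\la{c_S\Omega}\U.\]
Then $I_{[k]}=\U e\U$ and $I'_\emptyset=0$, and $I_S'=I_{S'}$ when $S'$ is the successor of $S$. So it suffices to show that the elements (\ref{basis}) belonging to $S$ span $I_S$ modulo $I_S'$.

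Apply Lemma \ref{key} to the class of $e$ in $\U e/\mathfrak a_S\U e$, and let $v$ be the class of $\la{c_S}$. For $S=\emptyset$ we get $v=0$, so $I_\emptyset=0$. For $S\neq\emptyset$, both $f_S(Y)$ and $\mathfrak q_S$ annihilate $v$. Let $N=\U v$. By Lemma \ref{left},
\[N=\sum_{D,a}X_DY^a\,\Omega v\cP,\qquad eN\subseteq\Omega v\cP.\]
Clearly $\mathfrak q_SN=0$. Also $f_S(Y)N=0$. This is immediate if $n=2$. If $n\ge3$ then $v=e_1e_2v$, so $eN=\Omega v\cP$ and Lemma \ref{kill} applies. Thus $N$ is a module for $\B_n(\Omega/\mathfrak q_S,f_S)$.

For $n\ge3$, apply both sides of Lemma \ref{chains} to $e_2v$. For $n=2$, use the last display. With Lemma \ref{adm} we obtain
\[\U E_s'\la{c_S\Omega}\subseteq\sum_{\alpha,r}\alpha\,\la{c_Sz^r}E_s'\cP_s+I_S'.\]
Use this inclusion and then its image under $^*$. It follows that the ideal $J_s=I_S'+\U E_s'\la{c_S\Omega}\U$ satisfies
\begin{equation}\label{Js}
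J_s=\sum_{\alpha,\beta,r}\alpha\,\la{c_Sz^r}E_s'\cP_s\,\beta^*+I_S'.
\end{equation}
Put $J_s=I'_S$ for $s>n/2$. The map $x\mapsto\la{c_Sz^r}E_s'\partial^s(x)$ sends the ideal of $\Wh_{n-2s}$ generated by $e$ into $J_{s+1}$. It sends the ideal generated by $f_S(Y)$ into $I_S'$, because $f_S(Y_{2s+1})E_s$ annihilates $N$ by Lemma \ref{shift}. Modulo $J_{s+1}$ we may therefore replace $\cP_s$ in (\ref{Js}) by the span of $\partial^s(\mathcal H_{n-2s}^d)$. Since $J_1=I_S$, spanning follows.

\medskip\noindent\emph{Independence.} The presentation and the proposed basis commute with base change. So we may assume that $R$ is
\[R_0=\Z[q^{\pm1},\d^{-1},\l^{\pm1},u_1^{\pm1},\dots,u_k^{\pm1}],\]
with $q,\l,u_i$ indeterminates. It suffices to prove independence over an algebraic closure $K$ of its field of fractions.

Each $\pi_S$ has $d=|S|$ distinct roots in $K$. Each root $\theta$ satisfies $\theta^d=q^j\l^2\prod_{i\in S}u_i^2$ for some $j$, so different sets $S$ have no root in common. By Lemma \ref{adm}, a root $\theta$ of $\pi_S$ defines a map $\Omega/\mathfrak q_S\to K$. This gives a quotient $\B_n(K,f_S)$ of $K\otimes\U$. By Theorem \ref{WY}, the ideal $I_\theta$ generated by $e$ in this quotient has dimension $d^n((2n-1)!!-n!)$.

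Choose $P\in K[z]$ equal to $1$ at $\theta$ and to $0$ at all other roots of all the $\pi_{S'}$. Then $P(Z)e$ maps to $e$ in $I_\theta$ and to $0$ in every other $I_{\theta'}$. So $K\otimes\U e\U$ maps onto $\bigoplus_\theta I_\theta$. Hence $\dim_K K\otimes\U$ is at least (\ref{rank}), and the spanning set is a basis.

\medskip\noindent\emph{General $f$.} The algebra $\U_n^k$ is defined over
\[R_1=\Z[\d^{\pm1},\l^{\pm1},f_0^{\pm1},f_1,\dots,f_{k-1}],\]
where the $f_i$ are the coefficients of $f$. The ring $R_0$ is free of finite rank over $R_1$. By faithfully flat descent, $\U_n^k$ is projective over $R_1$ of rank (\ref{rank}). Finitely generated projective modules over such a Laurent polynomial ring are free \cite{Sw}. Every $R$ is an $R_1$-algebra, so the theorem follows by base change.
\end{proof}

\rem For $n=2$ the rank is $2k^2+2^{k-3}k^2(k+3)$. For $k=2,3$ this gives $18$ and $72$, the orders of the groups $2[4]3$ and $3[4]3$.

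\begin{cor}\label{top}
Let $R=\C$, and take admissible parameters, that is, a map $\Omega/\mathfrak q_f\to\C$ with $z\mapsto1$. Then $\mathcal H_n^k$ and the elements \textup{(\ref{basis})} with $S=[k]$ and $r=0$ map to a basis of $\B_n(\C,f)$. Those with $s\ge2$ span the ideal generated by $E_2$.
\end{cor}

\begin{proof}
If $i$ is the least element not in $S$, then $g^{(i-1)}=f$. As $f$ divides $\sX f$, the element $c_{S,i}$ maps to $0$. So the elements named span, and we compare their number with Theorem \ref{WY}. The last statement follows from (\ref{Js}).
\end{proof}

\begin{cor}\label{generic}
The natural map $\U_n^k\to\B_n(\Omega,f)$ is injective, and it identifies the ideals generated by $e$. In particular this ideal of $\B_n(\Omega,f)$ is $R$-free, with basis \textup{(\ref{basis})} when $f$ splits.
\end{cor}

\begin{proof}
The map of ideals is onto, since $\la\zeta\mapsto\zeta e$. Over $R_0$ it is injective, because the injection into $\bigoplus I_\theta$ factors through it. Both ideals commute with base change, as the quotients by them are free Ariki-Koike algebras, and the map between these quotients is injective. This proves the corollary when $f$ splits. The general case follows by descent and \cite{Sw}, as before.
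\end{proof}

\section{Omitting the commutation relation}

We first show how to extend certain modules from two strings to $n$ strings. These modules need not satisfy (\ref{comm}).

\begin{lemma}\label{extend}
Let $R=\C$ and $n\ge3$. Let $V$ be a $\W_2^k$-module on which $Z=1$. Suppose that $V=\C[Y]eV$, and that $V=eV\oplus(Y-y)V$ for some $y\in\C^\times$. Then $V$ embeds in the restriction of a $\W_n^k$-module.
\end{lemma}

\begin{proof}
Let $\tau$ be the projection of $V$ onto $eV$ along $(Y-y)V$, so that $\tau Y=y\tau$. Then $V$ is a module for the algebra $\mathcal T$ generated by $X^{\pm1}$ and $\tau$ with relations
\[Xe=\l e,\qquad X\tau=\l\tau,\qquad\tau^2=\tau,\qquad\tau e=e.\]
This algebra is spanned by $1,X,e,\tau,\tau X$.

\medskip\noindent\emph{The action of the $X_l$.} We copy this from an admissible module. Let $g=u^4+g_2u^2+g_1u+g_0$, where $g_1$ is arbitrary, $g_0$ is chosen so that $\pi_g(1)=0$, and $g_2$ so that $g(1)=0$. Map $\Omega/\mathfrak q_g\to\C$ by $z\mapsto1$. Then $A_1=g_1/(\l\d g_0)$ by (\ref{Xg}).

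By Corollary \ref{top}, the image of $\B_n(\C,g)e$ modulo the ideal generated by $E_2$ (zero if $n=3$) is a free right module over the Ariki-Koike algebra on $n-2$ strings, with basis $X_DY^ae$, $0\le a<4$. Tensor it with the character $Y\mapsto1$, $X_i\mapsto q$. We get a module $W_g=\bigoplus_DX_DV_g$, where $V_g=\C[u^{\pm1}]/(g)$. On $V_g$ the elements $X$ and $\tau=e_1e_2$ act as $\sX$ and $h\mapsto h(1)$.

For general $g_1$, the algebra $\mathcal T$ acts faithfully on $V_g$. Indeed, $u$ and $Xu=\l^{-1}u^{-1}$ are independent modulo constants. The values of $e,\tau,\tau X$ at $1,u,u^{-1}$ form the matrix
\[\begin{pmatrix}A_0&A_1&\l^2A_1\\1&1&1\\ \l&\l^{-1}&\l+\d-\d\l^2A_1\end{pmatrix},\]
whose determinant has degree two in $A_1$.

By (i), (ii) and (\ref{action}), each $X_l$ acts on $W_g$ by a $\binom n2\times\binom n2$ matrix over $\mathcal T$. By faithfulness, these matrices satisfy all the relations among the $X_l$. Let them act on a sum of $\binom n2$ copies of $V$. We obtain a module $W=\bigoplus_DX_DV$ for the ordinary BMW algebra, with $eW=\tau V$. On $V$ we have $X_1=X$, $e_1e_2=\tau$ and $X_l=q$ for $l\ge3$. All these properties are identities between matrices over $\mathcal T$, and so are inherited from $W_g$.

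\medskip\noindent\emph{The action of $Y$.} Let $W'=\bigoplus_{n\notin D}X_DV$, which is stable under $X_1,\dots,X_{n-2}$. Put $\gamma_\pm=X_1^{\pm1}\cdots X_{n-1}^{\pm1}$. Then $X_{l+1}\gamma_\pm=\gamma_\pm X_l$ and $\gamma_+W'=\bigoplus_{1\notin D}X_DV$. Define $Y$ on $W$ by
\[YX_{\{1,j\}}v=X_{\{1,j\}}Yv\quad(v\in V),\qquad Y\gamma_+w=yq^{2n-6}\gamma_-w\quad(w\in W').\]
In particular $YX_1X_2v=yX_1^{-1}X_2^{-1}v$.

On $\gamma_+W'$, this operator commutes with $X_l$ for $l\ge2$. So by (\ref{three}) it acts as $y$ on $X_D\tau V$ whenever $1\notin D$. By (i), (ii) and (\ref{action}), for $l\ge2$ the vector $X_lX_{\{1,j\}}v$ is a combination of vectors $X_{\{1,j'\}}v$ and $X_D\tau v$ with $1\notin D$, and the coefficients do not depend on $v$. As $\tau Y=y\tau$, it follows that $Y$ commutes with these $X_l$ on all of $W$.

\medskip\noindent\emph{The braid relation.} Put $B=YX_1Y$. The commutator $[X_1,B]$ commutes with $X_3,\dots,X_{n-1}$ and vanishes on $V$. It remains to check that it vanishes on $X_2V$, on $X_1X_2V$ and, if $n\ge4$, on $\sigma V$. We have
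\begin{align*}
X_1BX_2v&=yX_2^{-1}Yv=BX_1X_2v,\\
eBX_2v&=\l^{-1}y\,\tau XYv=\l^{-1}\tau X^{-1}v=BeX_2v,
\end{align*}
using (\ref{three}) and the fact that $B=X^{-1}$ on $V$. So $[X_1,B]$ and $[X_1^2,B]$ vanish on $X_2V$. As in \cite{WY1}, this forces $[X_1,B]$ to vanish on $X_1X_2V$. Finally,
\[X_1Y\sigma v=yX_1X_2X_3X_1^{-1}X_2^{-1}v=qyX_2^{-1}X_3^{-1}X_1X_2v.\]
Thus $B\sigma v=qy^2\sigma^{-1}v$, and $X_1$ acts as $q$ on both $\sigma v$ and $\sigma^{-1}v$.

Lemma \ref{kill} now gives $f(Y)W=0$. So $Y$ is invertible and $W$ is a $\W_n^k$-module.
\end{proof}

We shall also use the following fact. Suppose an algebra is generated by $a$ and $b$, and that $a,b,ab$ satisfy monic equations with invertible constant terms, of degrees $2,3,m$ in some order. \emph{If $m\le5$, the algebra is a finitely generated module.} This is the spanning theorem \cite[Theorem 2.3]{ER} for a finite Coxeter group of rank three. It is stated there over $\C$, but its proof by deformed braid moves divides only by the constant terms, and so holds over any commutative ring. The determinant argument below also follows \cite{ER}.

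\begin{lemma}\label{integral}
Suppose $f$ splits, and let $\W_2^k\to\cA$ be an algebra homomorphism under which $Z$ is central. If $\cA$ is a finitely generated $R[Z^{\pm1}]$-module, then it is a finitely generated $R$-module.
\end{lemma}

\begin{proof}
Suppose $\cA$ has $m$ generators. At a prime of the Laurent polynomial ring $R[Z^{\pm1}]$ in the support of $\cA$, the fibre has some dimension $j$ with $1\le j\le m$. Taking determinants of $Z=(YX)^2$ on the fibre gives $Z^j=\nu^2$. Here $\nu$ is a product of $j$ elements of $\{\l,q,-q^{-1}\}$ and $j$ of the $u_i$. Let $\chi$ be the product of the finitely many possible polynomials $Z^j-\nu^2$. Then a power of $\chi$ annihilates $\cA$, and it is monic with invertible constant term.
\end{proof}

\begin{thm}\label{sharp}
Fix $n\ge2$ and $k\ge1$.
\begin{itemize}
\item[(a)] We have $\W_n^k=\U_n^k$ for all $R,q,\l,f$ if and only if $k\le3$, or $k=4$ and $n\ge3$. In these cases $\W_n^k$ is free of rank \textup{(\ref{rank})}.
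\item[(b)] The $R$-module $\W_n^k$ is finitely generated for all $R,q,\l,f$ if and only if $k\le5$, or $k=6$ and $n\ge3$.
\end{itemize}
\end{thm}

\begin{proof}
Let $C\subseteq\W_n^k$ be the subalgebra generated by $Z^{\pm1}$ and, if $n\ge3$, by $Y_3^{\pm1}$. It is commutative and commutes with $X$ and $Y$.

\medskip\noindent\emph{Sufficiency in (a).} Put $w_a=eY^ae$. It suffices to show that $w_a=(p_a+p_a'eY)e$ with $p_a,p_a'\in C$. For then $eY^aeY^be=(p_a+p_a'eY)(p_b+p_b'eY)e$ is symmetric in $a$ and $b$.

From $XYe=\l^{-1}ZY^{-1}e$ and $eX=\l e$ we get $w_{-1}=\l^2Z^{-1}w_1$. This settles $k\le3$, since then $Y^{-1},1,Y$ span $R[Y]$.

Let $k=4$ and $n\ge3$. We need only treat $w_2$. Put $L=\sum_bY^b(Ce+Cw_1)$. Then $XY^{-1}e=\l Z^{-1}X^2Ye$ lies in $L$. By (\ref{XY}), so do $Xe$, $XYe$, $XY^2e$ and $XY^3e-\d ZY^{-1}w_2$. Hence $XY^{-1}f(Y)e=0$ gives $w_2\in L$. Applying $e_1e_2$ and using (\ref{tau}) gives $w_2\in Ce+Cw_1$.

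\medskip\noindent\emph{Sufficiency in (b).} By descent and base change, we may assume that $R$ is the Noetherian ring $R_0$. By Lemma \ref{left} and its image under $^*$, the ideal generated by $e$ is the finite sum of the spaces $X_DY^a\cZ\cP Y^bX_{D'}^*$ with $0\le a,b<k$. By Lemma \ref{shift} and Theorem \ref{main}, $e\cP$ is finitely generated. So it suffices to show that $\cZ$ is finitely generated.

If $k\le5$, then $XY$, $X$ and $Y$ satisfy equations of degrees $2,3,k$ over $R[Z^{\pm1}]$. So $\W_2^k$, and hence $\cZ$, is finitely generated by \cite{ER} and Lemma \ref{integral}.

Let $k=6$ and $n\ge3$. Let $\cA$ be the algebra of operators on $\cV$ generated by $C$, $X$, $Y$ and $\tau=e_1e_2$. Write $y=Y_3$. By (\ref{tau}), $C$ is central in $\cA$, $f(y)=0$, and $\tau$ is an idempotent with image $\cZ\cP$ and kernel $(Y-y)\cV$. With respect to this decomposition,
\[X=\begin{pmatrix}\l&b\\0&X'\end{pmatrix},\qquad
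Y=\begin{pmatrix}y&0\\c&Y'\end{pmatrix},\qquad
XY=\begin{pmatrix}\mu&bY'\\X'c&P\end{pmatrix},\]
where $P=X'Y'$. The equation $YXY=ZX^{-1}$ gives $\mu=Z\l^{-1}y^{-1}\in C$. Since $e\cV\subseteq\cZ\cP$, we have $X'-X'^{-1}=\d$. Also $Y'$ satisfies the polynomial $f(u)/(u-y)$, which has degree $5$. The second row of $(XY)^2=Z$ gives
\[(P+\mu)X'c=0,\qquad X'cbY'=Z-P^2.\]
Hence $(P+\mu)(P^2-Z)=0$. By \cite{ER}, the $C$-algebra $\cA'$ generated by $X'$ and $Y'$ is a finitely generated $C$-module. It contains $cb$, so
\[\cA=\begin{pmatrix}C+b\cA'c&b\cA'\\ \cA'c&\cA'\end{pmatrix}.\]
Thus $\cA$ is finitely generated over $R[Z^{\pm1}]$, and over $R$ by Lemma \ref{integral}. Finally $\cZ\subseteq\cA e$.

\medskip\noindent\emph{Necessity.} A counterexample for $k$ is one for all larger $k$, on multiplying $f$ by further factors. Take $R=\C$, $\l=i$ and $q=i\exp(2\pi i/3)$, so that $\d=-i$. Suppose operators $\rho$ and $Y$ on $V$ satisfy $\rho^3=1$, and $(\rho Y)^2$ is a nonzero scalar. Then $X=i\rho$ and $Y$ define a $\Wh_2$-module with $e=1+\rho+\rho^2$. After rescaling $Y$ we have $Z=1$.

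In this way the group algebra of the infinite triangle group of type $(2,3,6)$ is a quotient of $\W_2^6$. This proves necessity in (b) for $n=2$.

Now suppose that $V$ is simple and $\dim eV=2$. By (\ref{XY}), $\C[Y]eV$ is a submodule, so it equals $V$. Moreover (\ref{comm}) fails on $V$. Otherwise the operators $eY^m$ would have a common eigenvector $v\in eV$, and $\C[Y]v$ would be a submodule on which $e$ has rank one. Suppose in addition that $Y$ is diagonalisable with an eigenvalue $y$ of multiplicity two. Then $eV$ maps onto $V/(Y-y)V$, hence isomorphically, and Lemma \ref{extend} applies.

The binary octahedral and icosahedral groups in $SL_2(\C)$ have generators $\rho,Y$ with $\rho^3=1$ and $(\rho Y)^2=-1$, where $Y$ has projective order $4$ and $5$ respectively. They act irreducibly on $\operatorname{Sym}^3\C^2$ and $\operatorname{Sym}^5\C^2$ respectively, and $\dim eV=2$ in both cases. The first module shows that $\W_2^4\ne\U_2^4$. On the second, $Y$ has five distinct eigenvalues, one of them double. So $\W_n^5\ne\U_n^5$ for all $n\ge2$, which proves necessity in (a).

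Lastly, $PSL_2(7)$ has generators $\rho,Y$ of orders $3,7$ with $\rho Y$ of order $2$. Its irreducible character of degree $8$ takes the values $-1,1,0$ on $\rho,Y,\rho Y$. The eigenvalue multiplicities of these three elements are therefore $(2,3,3)$, $(2,1^6)$ and $(4,4)$, with $\dim eV=2$. Their conjugacy classes in $GL_8(\C)$ lie in $SL_8(\C)$ and have dimensions $42$, $54$ and $32$. So every component of the variety of triples from these classes with product $1$ has dimension at least $128-63=65$. Irreducibility is an open condition, and conjugation orbits have dimension at most $63$. Hence there are infinitely many non-isomorphic simple $\W_2^7$-modules with these multiplicities. By Lemma \ref{extend}, all of them are modules for the subalgebra of $\W_n^7$ generated by $X$ and $Y$. So $\W_n^7$ is infinite dimensional for every $n$, which completes the proof.
\end{proof}

\end{document}
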